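\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\s}{\sigma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vH}{\vec H}
\newcommand{\vu}{\vec u}
\newcommand{\muu}{\vec\mu}

\begin{document}

\title[Quasi-invariance for the 3-$d$ NLW without renormalization]
{Quasi-invariance for the cubic wave equation in three dimensions without renormalization}
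\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gunaratnam, Oh, Tzvetkov, and Weber on quasi-invariant Gaussian measures for the defocusing cubic wave equation on $\T^3$. It covers every real $s>\frac52$, the range later reached by Sosoe, Trenberth, and Xian. We correct the Sobolev energy by a difference of two squares. This difference needs no counterterm and factors into two independent Gaussian fields. After conditioning, the only probabilistic estimate left is an exponential moment bound for a finite-dimensional Gaussian vector.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

This note concerns real-valued solutions of the defocusing cubic nonlinear wave equation (NLW) on $\T^3=(\R/2\pi\Z)^3$, written as the system
\begin{equation}\label{NLW}
\dt u=v,\qquad \dt v=\Delta u-u^3 .
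\end{equation}
Integrals over $\T^3$ are normalized so that $\int 1=1$. Put $\jb n=(1+|n|^2)^{1/2}$, $J=(1-\Delta)^{1/2}$, and $\|f\|_{H^\s}=\|J^\s f\|_{L^2}$. For $\s\ge1$, it is classical that \eqref{NLW} generates a global flow $\Phi(t)$ on the Hilbert space $\vH^\s=H^\s(\T^3)\times H^{\s-1}(\T^3)$ of pairs $\vu=(u,v)$.

Let $\muu_s$ be the law of the pair
\begin{equation}\label{series}
u=\sum_{n\in\Z^3}\frac{g_n}{\jb n^{s+1}}e^{in\cdot x},\qquad
v=\sum_{n\in\Z^3}\frac{h_n}{\jb n^{s}}e^{in\cdot x}.
\end{equation}
Here $g_n,h_n$ are standard complex Gaussians (real for $n=0$) with $\E|g_n|^2=\E|h_n|^2=1$, independent apart from the relations $g_{-n}=\overline{g_n}$ and $h_{-n}=\overline{h_n}$. This is a Borel probability measure on $\vH^\s$ whenever $\s<s-\frac12$, and its Cameron--Martin space is $\vH^{s+1}$.

\begin{theorem}\label{THM}
Let $s>\frac52$ be a real number. For every $t\in\R$, the measures $\muu_s$ and $\Phi(t)_*\muu_s$ are mutually absolutely continuous.
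\end{theorem}

For even integers $s\ge4$, this is the main theorem of Gunaratnam, Oh, Tzvetkov, and Weber \cite{GOTW}, which followed the two-dimensional result of Oh and Tzvetkov \cite{OT2}. Sosoe, Trenberth, and Xian \cite{STX} extended it to $s>\frac52$. Our contribution is a simpler proof.

To compare the arguments, set
\begin{equation}\label{pq}
p=J^su,\qquad q=J^{s-1}v .
\end{equation}
Under $\muu_s$, these are independent copies of the massive Gaussian free field. Up to lower order terms, the proofs in \cite{GOTW,STX} add $\frac32\int u^2p^2$ to the Sobolev energy. As $p^2$ is infinite, they Wick order it, and then construct the resulting weighted measure by the variational method of Barashkov and Gubinelli \cite{BG}. They control the derivative of the energy by Wiener chaos estimates in Besov spaces, together with a paraproduct expansion when $s$ is fractional.

Our correction has the leading part $\frac34\int u^2(p^2-q^2)$. It removes the same term from the derivative of the energy, and the divergences of $p^2$ and $q^2$ cancel. Moreover,
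\[
p^2-q^2=(p+q)(p-q),
\]
and \emph{the two factors are independent}. Once $p+q$ is fixed, the product is a Gaussian vector in a negative Sobolev space, whose variance is controlled by the phase space norm. The rest of the derivative of the energy is linear in $q$, and so is Gaussian once $u$ is fixed. This gives all exponential moments on bounded sets, for the correction and for the derivative together. No renormalization, variational formula, hypercontractivity, or Littlewood--Paley theory is needed. Neither is an auxiliary Gaussian measure or a limiting weighted measure.

\subsection{Remarks and comments}

(i) The framework of the proof comes from earlier work. Tzvetkov \cite{Tz} introduced the method of deriving a Yudovich-type differential inequality for the measure of a set moved by a truncated flow; see Cruzeiro \cite{Cru} for an abstract precursor. Modified energies were brought into this method by Oh and Tzvetkov \cite{OT1,OT2}. The localization to balls of the phase space is due to Planchon, Tzvetkov, and Visciglia \cite{PTV}, and is also used in \cite{GOTW}. Versions of the principle that local exponential integrability implies quasi-invariance appear in \cite{CT,FT,TV}. Subsections \ref{SUB:key} and \ref{SUB:proof} prove the version we need, with a passage to the limit close to that of Tolomeo and Visciglia \cite[Section 2]{TV}.

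\smallskip\noindent
(ii) Since $p^2-q^2=\operatorname{Re}(p+iq)^2$, our correction is a normal form in the sense of Shatah \cite{Sh}. It is the wave analogue of the correction for Schr\"odinger equations introduced in \cite{PTV0} and applied to quasi-invariance in \cite{TV}. The independence of $u$ and $v$ is already used for lower order terms in \cite{GOTW}. The commutator $J^s(u^3)-3u^2J^su$, a homogeneous form of which occurs in \cite{STX}, was bounded in $L^2(\T^2)$ by Forlano and Tolomeo \cite{FT}. To our knowledge, what is new is the use of the difference of squares in this problem and its treatment by conditioning on one factor.

\smallskip\noindent
(iii) The restriction $s>\frac52$ enters only through the choice of exponents in \eqref{par}. We do not treat the higher powers considered in \cite{STX}.

\subsection{Organization}
Section \ref{SEC:tool} contains three standard lemmas, with proofs. In Section \ref{SEC:proof}, we compute the derivative of the modified energy and reduce Theorem \ref{THM} to one estimate, Proposition \ref{PROP:exp}. That estimate is proved in Section \ref{SEC:energy}.

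\section{Analytic and Gaussian toolbox}\label{SEC:tool}

\subsection{The phase space}
Since $s>\frac52$, we can fix $\dl$ and $\s$ such that
\begin{equation}\label{par}
\tfrac12<\dl\le1,\qquad \s=s-\dl,\qquad \s-\dl>\tfrac32 .
\end{equation}
(For $s\ge4$, one may take $\dl=1$.) Then $\s>2$ and $s-1\le\s<s-\frac12$. It is enough to prove Theorem \ref{THM} on this $\vH^\s$. Indeed, the spaces $\vH^{\s'}$ with $1\le\s'<s-\frac12$ are nested and have full measure, and their flows agree by uniqueness.

We write $B_r=\{\|\vu\|_{\vH^\s}\le r\}$. Let $\pi_N$ be the Fourier projection to $\{|n|\le N\}$ and let $\EE_N=\pi_N\vH^\s$, a finite-dimensional real vector space. By \eqref{series}, the measure $\muu_{s,N}=(\pi_N)_*\muu_s$ is given on $\EE_N$ by
\begin{equation}\label{dens}
d\muu_{s,N}=Z_N^{-1}e^{-E(\vu)}\,d\vu,\qquad E(\vu)=\tfrac12\|\vu\|_{\vH^{s+1}}^2,
\end{equation}
where $d\vu$ is Lebesgue measure and $Z_N$ is a normalization.

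Constants in our estimates may depend on $s$ and $\dl$, but never on $N$. We denote by $f^\sharp$ the function with Fourier coefficients $|\ft f(n)|$. It has the same $H^a$-norms as $f$.

\subsection{Products in Sobolev spaces}

\begin{lemma}\label{LEM:prod}
Let $0\le c\le\min(a,b)$ and $a+b-c>\frac32$. Then
\begin{gather}
\sum_{k\in\Z^3}\jb k^{-2a}\jb{n-k}^{-2b}\les\jb n^{-2c},\label{conv}\\
\|fg\|_{H^c}\les\|f\|_{H^a}\|g\|_{H^b},\qquad
\|fg\|_{H^{-b}}\les\|f\|_{H^a}\|g\|_{H^{-c}}.\label{prod}
\end{gather}
\end{lemma}

\begin{proof}
The larger of $\jb k$ and $\jb{n-k}$ is at least $\frac12\jb n$. Hence the summand in \eqref{conv} is $\les\jb n^{-2c}\min(\jb k,\jb{n-k})^{-2(a+b-c)}$, and \eqref{conv} follows. By Cauchy--Schwarz and \eqref{conv},
\[
\jb n^{2c}|\ft{fg}(n)|^2\les\sum_k\jb k^{2a}|\ft f(k)|^2\jb{n-k}^{2b}|\ft g(n-k)|^2 .
\]
Summing in $n$ gives the first bound in \eqref{prod}. The second is its dual.
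\end{proof}

By \eqref{par}, the lemma applies when $(a,b,c)$ is one of
\begin{equation}\label{triples}
(\s,c,c)\ \text{ with }0\le c\le\s,\qquad(\s-1,1-\dl,0),\qquad(\s-1,1,\dl).
\end{equation}
In particular, $H^\s$ is an algebra.

\subsection{A Gaussian estimate}

\begin{lemma}\label{LEM:gauss}
Let $G$ be a centered Gaussian vector in a finite-dimensional real Hilbert space, and suppose that $\E\|G\|^2\le M$ for some $M>0$. Then $\E e^{\ld\|G\|}\le\sqrt2\,e^{M\ld^2}$ for all $\ld>0$.
\end{lemma}

\begin{proof}
Diagonalizing the covariance, we write $\|G\|^2/M=\sum_j\theta_j\xi_j^2$ with standard real Gaussians $\xi_j$, where $\theta_j\ge0$ and $\sum_j\theta_j\le1$. Since $\E e^{\xi_j^2/4}=\sqrt2$, convexity gives $\E e^{\|G\|^2/(4M)}\le\sqrt2$. Now use $\ld\|G\|\le\|G\|^2/(4M)+M\ld^2$.
\end{proof}

\subsection{Truncated dynamics}
Put $F(u)=u^3-u$, and let $\Phi_N(t)$ be the flow of the following ordinary differential equation on $\EE_N$:
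\begin{equation}\label{NLWN}
\dt u=v,\qquad\dt v=-J^2u-\pi_NF(u).
\end{equation}
For $N=\infty$, with $\pi_\infty=\mathrm{Id}$, this is \eqref{NLW}.

\begin{lemma}\label{LEM:flow}
For $N\in\N$, the flow $\Phi_N(t)$ is global and preserves Lebesgue measure on $\EE_N$. Moreover:
\begin{enumerate}
\item[(i)] Given $r>0$ and $T\ge0$, there is $r'$ such that $\Phi_N(t)(B_r\cap\EE_N)\subset B_{r'}$ for all $N$ and all $|t|\le T$.
\item[(ii)] For $\vu_0\in\vH^\s$ and $t\in\R$, we have $\Phi_N(t)\pi_N\vu_0\to\Phi(t)\vu_0$ in $\vH^\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\le\infty$. The linear part of \eqref{NLWN} generates a group $S(t)$ of isometries of $\vH^\s$, and $F$ is Lipschitz on bounded subsets of $H^\s$. The contraction principle thus gives unique local solutions of
\begin{equation}\label{duh}
\vu(t)=S(t)\vu(0)-\int_0^tS(t-\tau)\big(0,\pi_NF(u(\tau))\big)\,d\tau .
\end{equation}
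They conserve $\int(\frac12|\nabla u|^2+\frac12v^2+\frac14u^4)$, so $\|u(t)\|_{H^1}\le C(r)$ if $\vu(0)\in B_r$. From $\jb{n_1+n_2+n_3}^{\s-1}\les\sum_j\jb{n_j}^{\s-1}$, H\"older's inequality, and the embedding $H^1\subset L^6$, we get
\[
\|u^3\|_{H^{\s-1}}\les\|(u^\sharp)^2J^{\s-1}u^\sharp\|_{L^2}\les\|u\|_{H^1}^2\|u\|_{H^\s}.
\]
Gronwall's inequality now yields $\|\vu(t)\|_{\vH^\s}\le re^{C(r)|t|}$, which proves global existence and (i). For finite $N$, the vector field in \eqref{NLWN} is divergence free, so Lebesgue measure is preserved.

For (ii), let $\vu(t)=\Phi(t)\vu_0$ and $d_N(t)=\|\Phi_N(t)\pi_N\vu_0-\vu(t)\|_{\vH^\s}$. Apply $\pi_N$ to the equation \eqref{duh} for $\vu$, and subtract the result from the truncated equation. For $|t|\le T$, this gives
\[
d_N(t)\le\sup_{|\tau|\le T}\|(1-\pi_N)\vu(\tau)\|_{\vH^\s}+C(\vu_0,T)\Big|\int_0^td_N(\tau)\,d\tau\Big| .
\]
The supremum tends to zero because $\vu([-T,T])$ is compact. Gronwall's inequality finishes the proof.
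\end{proof}

\section{Proof of Theorem \ref{THM}}\label{SEC:proof}

\subsection{A modified energy for NLW}
Let $N\in\N$. In the variables \eqref{pq}, we have $E=\frac12\|p\|_{H^1}^2+\frac12\|q\|_{H^1}^2$, and \eqref{NLWN} reads
\[
\dt p=Jq,\qquad\dt q=-Jp-\pi_NJ^{s-1}F(u).
\]
Since $\pi_Nq=q$, it follows that
\begin{equation}\label{dE}
\frac{d}{dt}E=-\int q\,J^{s+1}F(u).
\end{equation}
With $V=F'(u)=3u^2-1$, the roughest part of $J^{s+1}F(u)$ is $J(Vp)$. To remove it, we define
\begin{equation}\label{R}
R(\vu)=\frac14\int V\,(p^2-q^2).
\end{equation}
Using $\dt V=6uv$ and the symmetry of $J$, we find
\begin{equation}\label{dR}
\frac d{dt}R=\frac32\int uv\,(p^2-q^2)+\frac12\int q\,\Big(J(Vp)+VJp+V\pi_NJ^{s-1}F(u)\Big).
\end{equation}
Write $[J,V]p=J(Vp)-VJp$, and note that $J^sF(u)-Vp=J^s(u^3)-3u^2J^su$. The sum of \eqref{dE} and \eqref{dR} is then
\begin{equation}\label{Q}
\frac d{dt}(E+R)=Q_N(\vu):=\frac32\int uv\,(p^2-q^2)+\int q\,K_N(u),
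\end{equation}
where
\begin{equation}\label{K}
K_N(u)=-J\big(J^s(u^3)-3u^2J^su\big)-\tfrac12[J,V]p+\tfrac12V\pi_NJ^{s-1}F(u).
\end{equation}
Observe that $K_N$ does not depend on $v$.

\subsection{Key results}\label{SUB:key}

The following estimate is proved in Section \ref{SEC:energy}.

\begin{proposition}[Energy estimate]\label{PROP:exp}
For all $r,\ld>0$,
\[
\sup_{N\in\N}\int_{B_r}e^{\ld(|R|+|Q_N|)}\,d\muu_{s,N}<\infty .
\]
\end{proposition}

It limits how much the truncated flow can shrink the measure of a set.

\begin{proposition}\label{PROP:meas}
Let $r>0$, $t\in\R$, and $\theta=\frac14e^{-|t|}$. There is $M=M(r,t)$ such that
\[
\muu_{s,N}(A)\le M\,\muu_{s,N}\big(\Phi_N(t)A\big)^\theta
\]
for all $N\in\N$ and all Borel sets $A\subset B_r\cap\EE_N$.
\end{proposition}

\begin{proof}
We may assume that $\muu_{s,N}(A)>0$. By Lemma \ref{LEM:flow}\,(i), the sets $A_\tau=\Phi_N(\tau)A$, $|\tau|\le|t|$, lie in a ball $B_{r'}$ depending only on $r$ and $t$. Choose $M\ge1$ such that $\int_{B_{r'}}e^{2(|R|+|Q_N|)}d\muu_{s,N}\le M$ for all $N$. By \eqref{dens} and the invariance of Lebesgue measure,
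\[
m(\tau):=\int_{A_\tau}e^{-R}\,d\muu_{s,N}=Z_N^{-1}\int_Ae^{-(E+R)(\Phi_N(\tau)\vu)}\,d\vu>0 .
\]
The last integrand is smooth and $A$ is bounded, so we may differentiate in $\tau$. By \eqref{Q}, we obtain $m'(\tau)=-\int_{A_\tau}Q_Ne^{-R}\,d\muu_{s,N}$. Jensen's inequality for the probability measure $m(\tau)^{-1}\ind_{A_\tau}e^{-R}\,d\muu_{s,N}$ gives
\[
\frac{|m'(\tau)|}{m(\tau)}\le\log\bigg(\frac1{m(\tau)}\int_{A_\tau}e^{|Q_N|-R}\,d\muu_{s,N}\bigg)\le\log\frac M{m(\tau)} .
\]
Thus $y=\log(M/m)$ satisfies $|y'|\le y$. Hence $y(0)\ge e^{-|t|}y(t)$, that is,
\[
m(0)\le M\big(m(t)/M\big)^{4\theta}.
\]
By Cauchy--Schwarz, $\muu_{s,N}(A)^2\le Mm(0)$ and $m(t)^2\le M\muu_{s,N}(A_t)$. Since $M\ge1$, these three inequalities prove the claim.
\end{proof}

\subsection{Proof of Theorem \ref{THM}}\label{SUB:proof}

Fix $t\in\R$ and $r,\eps>0$. Let $D\subset\vH^\s$ be a closed set with $\muu_s(D)=0$, and let $D_\eps$ be its closed $\eps$-neighborhood. Set
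\[
A_N=\{\vu\in B_r\cap\EE_N:\Phi_N(t)\vu\in D_\eps\}.
\]
If $\vu\in B_r$ and $\Phi(t)\vu\in D$, then $\pi_N\vu\in A_N$ for all large $N$, by Lemma \ref{LEM:flow}\,(ii). Fatou's lemma and Proposition \ref{PROP:meas} therefore give
\begin{align*}
\muu_s\big(B_r\cap\Phi(t)^{-1}D\big)&\le\liminf_{N\to\infty}\muu_{s,N}(A_N)\\
&\le M\limsup_{N\to\infty}\muu_{s,N}(D_\eps)^\theta\le M\,\muu_s(D_\eps)^\theta .
\end{align*}
The last step uses $\limsup_N\ind_{D_\eps}(\pi_N\vu)\le\ind_{D_\eps}(\vu)$, which holds because $D_\eps$ is closed. Letting $\eps\to0$ and then $r\to\infty$, we obtain $(\Phi(t)_*\muu_s)(D)=0$.

A finite Borel measure on a metric space is inner regular with respect to closed sets. Hence $\Phi(t)_*\muu_s\ll\muu_s$ for every $t\in\R$. Pushing the relation $\Phi(-t)_*\muu_s\ll\muu_s$ forward by $\Phi(t)$ gives $\muu_s\ll\Phi(t)_*\muu_s$. \qed

\section{Energy estimate}\label{SEC:energy}

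We begin with a deterministic bound for \eqref{K}.

\begin{lemma}\label{LEM:K}
If $u$ is a trigonometric polynomial with $\|u\|_{H^\s}\le r$, then $\|K_N(u)\|_{H^{-1}}\le C(r)$ for all $N$.
\end{lemma}

\begin{proof}
Since $H^\s$ is an algebra, $\|V\|_{H^\s}+\|F(u)\|_{H^\s}\le C(r)$. We take the three terms of \eqref{K} in turn.

The $n$th Fourier coefficient of $J^s(u^3)-3u^2J^su$ is
\[
\sum_{n_1+n_2+n_3=n}\big(\jb n^s-\jb{n_1}^s-\jb{n_2}^s-\jb{n_3}^s\big)\,\ft u(n_1)\ft u(n_2)\ft u(n_3).
\]
By symmetry, it suffices to consider $|n_1|\ge|n_2|\ge|n_3|$. The mean value theorem gives $|\jb n^s-\jb{n_1}^s|\les\jb{n_1}^{s-1}\jb{n_2}$, and $\jb{n_2}^s$ and $\jb{n_3}^s$ obey the same bound. By \eqref{prod} with the first two triples in \eqref{triples},
\begin{align*}
\|J^s(u^3)-3u^2J^su\|_{L^2}&\les\|u^\sharp\cdot Ju^\sharp\cdot J^{s-1}u^\sharp\|_{L^2}\\
&\les\|u\|_{H^\s}\|Ju\|_{H^{\s-1}}\|J^{s-1}u\|_{H^{1-\dl}}=\|u\|_{H^\s}^3 .
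\end{align*}

The $n$th Fourier coefficient of $[J,V]p$ is $\sum_k(\jb n-\jb{n-k})\ft V(k)\ft p(n-k)$, and $|\jb n-\jb{n-k}|\le\jb k$. The second bound in \eqref{prod}, with the last triple in \eqref{triples}, yields
\[
\|[J,V]p\|_{H^{-1}}\le\|JV^\sharp\cdot p^\sharp\|_{H^{-1}}\les\|JV\|_{H^{\s-1}}\|p\|_{H^{-\dl}}=\|V\|_{H^\s}\|u\|_{H^\s}.
\]

Finally, $\|V\pi_NJ^{s-1}F(u)\|_{L^2}\les\|V\|_{H^\s}\|F(u)\|_{H^\s}$, because $s-1\le\s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:exp}]
Let $\vu$ have law $\muu_{s,N}$. By \eqref{series}, $p$ and $q$ are independent, and each has the law of
\begin{equation}\label{gff}
\sum_{|n|\le N}\frac{g_n}{\jb n}e^{in\cdot x}.
\end{equation}
By the rotation invariance of Gaussian measures, the same is true of
\[
w_+=\frac{p+q}{\sqrt2}\qquad\text{and}\qquad w_-=\frac{p-q}{\sqrt2}.
\]
On $B_r$, we have $\|V\|_{H^{\s-1}}+\|uv\|_{H^{\s-1}}\le C(r)$ by \eqref{prod}. Since $p^2-q^2=2w_+w_-$, it follows from \eqref{R}, \eqref{Q}, and duality that
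\[
|R|+|Q_N|\le C(r)X+Y\quad\text{on }B_r,
\]
where
\[
X=\|w_+w_-\|_{H^{1-\s}},\qquad Y=\Big|\int q\,K_N(u)\Big| .
\]
By Cauchy--Schwarz, it is enough to bound $\E[\ind_{B_r}e^{\ld X}]$ and $\E[\ind_{B_r}e^{\ld Y}]$ uniformly in $N$, for every $\ld>0$.

\smallskip\noindent
$\bullet$ \textbf{The term $X$.}
Conditionally on $w_+$, the product $w_+w_-$ is a centered Gaussian vector in a finite-dimensional subspace of $H^{1-\s}$. The Fourier coefficients of $w_-$ are orthogonal random variables, with variances given by \eqref{gff}. Hence
\[
\E\big[X^2\,\big|\,w_+\big]\le\sum_n|\ft w_+(n)|^2\sum_k\jb k^{-2(\s-1)}\jb{k-n}^{-2}\les\|w_+\|_{H^{-\dl}}^2,
\]
by \eqref{conv} with the last triple in \eqref{triples}. Moreover,
\[
\|w_+\|_{H^{-\dl}}^2\le\|p\|_{H^{-\dl}}^2+\|q\|_{H^{-\dl}}^2=\|\vu\|_{\vH^\s}^2 .
\]
We may therefore enlarge $B_r$ to the event $\{\|w_+\|_{H^{-\dl}}\le r\}$, which depends only on $w_+$. Lemma \ref{LEM:gauss} then gives
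\[
\E\big[\ind_{B_r}e^{\ld X}\big]\le\E\Big[\ind_{\{\|w_+\|_{H^{-\dl}}\le r\}}\,\E\big[e^{\ld X}\,\big|\,w_+\big]\Big]\le\sqrt2\,e^{Cr^2\ld^2}.
\]

\smallskip\noindent
$\bullet$ \textbf{The term $Y$.}
Conditionally on $u$, the integral $\int qK_N(u)$ is a centered real Gaussian with variance $\|\pi_NK_N(u)\|_{H^{-1}}^2$, again by \eqref{gff}. Lemmas \ref{LEM:K} and \ref{LEM:gauss} give
\[
\E\big[\ind_{B_r}e^{\ld Y}\big]\le\E\Big[\ind_{\{\|u\|_{H^\s}\le r\}}\,\E\big[e^{\ld Y}\,\big|\,u\big]\Big]\le\sqrt2\,e^{C(r)\ld^2}.
\]
This proves Proposition \ref{PROP:exp}, and with it Theorem \ref{THM}.
\end{proof}

\end{document}
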